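\documentclass[reqno,11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{An elementary construction of Lipschitz mappings without biLipschitz pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Schul proved that an unrectifiable compact metric space with finite Hausdorff measure and positive lower density has a subset carrying a Lipschitz map whose image has positive measure, but which is biLipschitz on no set of positive measure. We give a short proof of their theorem from textbook facts alone.

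The proof needs no Alberti representations, no rectifiability criterion, and no estimates for chains of shortcuts. We write down a map into $\ell_\infty$ whose coordinates are perturbed bump functions, and unrectifiability enters only through its definition.
\end{abstract}

\maketitle

\section{Introduction}

Lipschitz maps on rectifiable spaces have a simple structure, by work of Kirchheim \cite{Kir94}. Here a metric space is \emph{$p$-rectifiable} when countably many Lipschitz images of Borel subsets of $\R^p$ cover $\cH^p$-almost all of it. Throughout, $p>0$, and for noninteger $p$ no space of positive measure is $p$-rectifiable.

\begin{theorem}[Kirchheim]\label{th:kirchheim}
Let $F$ be a Borel subset of a compact $p$-rectifiable space and $f$ a Lipschitz map from $F$ to a metric space. Then $f$ is biLipschitz on each of countably many Borel sets $E_i\subset F$ with $\cH^p(f(F\setminus\bigcup_iE_i))=0$.
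\end{theorem}

See \cite[Section 1]{LS25} for this formulation and \cite{Sch09} for a quantitative version. We call such sets $E_i$ a \emph{biLipschitz decomposition} of $f$. A \emph{biLipschitz piece} of $f$ is any set of positive $\cH^p$-measure on which $f$ is biLipschitz.

Le Donne, Li and Rajala \cite{LDLR17} found a Lipschitz map on the Heisenberg group that has an image of positive measure and no biLipschitz piece. Their method of shortcuts was developed further in \cite{BWa25}. Li and Schul \cite[Theorem 1.2]{LS25} showed that the failure of rectifiability is enough to produce such a map. The purpose of this paper is to give a simple proof of their result.

\begin{theorem}[Li--Schul]\label{th:main}
Suppose that the compact metric space $(X,\rho)$ is not $p$-rectifiable, that $0<\cH^p(X)<\infty$, and that
\[
\liminf_{r\to0}r^{-p}\,\cH^p(B(x,r))>0\qquad\text{for $\cH^p$-a.e. }x\in X.
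\]
Then there are a compact $F\subset X$ with $\cH^p(F)>0$ and a Lipschitz map $f:F\to\ell_\infty$ such that $\cH^p(f(F))>0$ and $f$ has no biLipschitz piece.
\end{theorem}

As in \cite{LS25}, the map we construct is also injective and David--Semmes regular (Remark \ref{r:regular}), and the two theorems combine into a characterization.

\begin{corollary}[Li--Schul]\label{c:char}
For a compact metric space $X$ with $0<\cH^p(X)<\infty$ and positive lower density almost everywhere, the following are equivalent.
\begin{enumerate}[(1)]
\item $X$ is $p$-rectifiable.
\item Every Lipschitz map on a Borel subset of $X$ has a biLipschitz decomposition.
\item Every such map whose image has positive $\cH^p$-measure has a biLipschitz piece.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{th:kirchheim} says that (1) implies (2). Lipschitz maps preserve null sets, so (2) implies (3). Theorem \ref{th:main} shows that (3) implies (1).
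\end{proof}

Let us compare our proof with the one in \cite{LS25}, which is the only earlier proof we know. There, a new metric is defined by shortening the distances between certain pairs of points, the shortcuts, and taking an infimum over chains. Two steps are difficult. The first is to find suitable directions for the shortcuts. This uses Alberti representations \cite{Bat15,Bat20} and the rectifiability theorem of Bate and Weigt \cite{BWe25}. The second is to bound from below the cost of a chain that uses shortcuts of many generations \cite[Sections 4 and 6]{LS25}.

We avoid both steps by building $f$ finitely many coordinates at a time. Each generation of shortcuts is chosen among pairs that the \emph{existing coordinates} almost identify. These coordinates are never changed, so the lower bounds they give cannot be lost later, and a new coordinate has to be adapted to just one generation. The process can continue as long as the existing coordinates have no biLipschitz piece. The following proposition ensures this.

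\begin{proposition}\label{p:approx}
Let $X$ be as in Theorem \ref{th:main}. There are a compact $F\subset X$ of positive measure, constants $C,L\ge1$, and a family $\cG$ of $L$-Lipschitz functions $F\to\R$ such that every $x\in F$ satisfies
\begin{equation}\label{eq:density}
C^{-1}\min(r,1)^p\le\cH^p(B(x,r))\le Cr^p\qquad\text{for all }r>0,
\end{equation}
where the balls are taken in $X$, and
\begin{enumerate}[(i)]
\item every $1$-Lipschitz function $F\to\R$ is a uniform limit of members of $\cG$;
\item no map $F\to\R^n$, $n\in\N$, whose coordinates lie in $\cG$ has a biLipschitz piece.
\end{enumerate}
\end{proposition}

If no set of positive measure has a biLipschitz embedding into a Euclidean space, then the family of \emph{all} $1$-Lipschitz functions satisfies (i) and (ii). Otherwise we embed a purely unrectifiable set of positive measure into $\R^m$, with $m$ as small as possible. Then $m>p$, so the image has holes, and the holes let us flatten it locally in one direction. A biLipschitz piece for the flattened functions would embed into $\R^{m-1}$, which is impossible.

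Several ingredients are borrowed, although we prove each in the form we need. Shortcuts come from \cite{LDLR17}. Selecting them by a covering argument, among pairs that an auxiliary map almost identifies, is from \cite[Lemma 2.1 and Section 5]{LS25}, where the auxiliary map is fixed once and for all. Our last two lemmas follow the plan of \cite[Section 7]{LS25}. Lemma \ref{l:holes} is a standard porosity argument. Lemma \ref{l:flatten} is a version of the width function of Alberti, Cs\"ornyei and Preiss \cite{ACP05,ACP10}; see also \cite{AM16}. Approximating Lipschitz functions on unrectifiable spaces by degenerate ones is the theme of Bate's work \cite{Bat20}, continued in \cite{Tak26}, and Proposition \ref{p:approx} is an elementary statement in that spirit. Using bump functions on nets as coordinates is familiar from Assouad's embedding theorem \cite{Ass83}.

We use the lower density hypothesis in Lemmas \ref{l:holes} and \ref{l:not-bilip}. We do not address whether it can be removed \cite[Problem 1.10]{LS25}, nor do we reprove the results of \cite{LS25} on Alberti representations.

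\section{Preliminaries}\label{s:prelim}

Fix $X$ as in Theorem \ref{th:main} and let $\mu$ denote $\cH^p$ on $X$. We define $\cH^p$ using sums of $p$-th powers of diameters, with no normalizing constant. We write $B(x,r)$ for the open ball in $X$, $\cL$ for Lebesgue measure on $\R$, $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ for the supremum norm.

For a Lipschitz map on a compact subset of $X$, the closure of a biLipschitz piece is again a biLipschitz piece. So if there is a piece, then there are compact pieces of arbitrarily small diameter.

We will use the inner regularity of $\mu$, McShane's extension theorem, the Arzel\`a--Ascoli theorem, Lebesgue's density theorem on $\R$, and the following two standard facts.
\begin{itemize}
\item Since $\mu(X)<\infty$, we have $\limsup_{r\to0}(2r)^{-p}\mu(B(x,r))\le1$ for $\mu$-a.e.\ $x$ \cite[2.10.19]{Fed69}.
\item A finite family of balls has a disjoint subfamily which, after the radii are tripled, covers the union of the family. (Select greedily in order of decreasing radius.)
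\end{itemize}

The next lemma is our only use of unrectifiability.

\begin{lemma}\label{l:K}
There are $C\ge1$ and a compact $K\subset X$ with $\mu(K)>0$ such that \eqref{eq:density} holds for all $x\in K$, and no compact subset of $K$ of positive measure has a biLipschitz embedding into $\R^m$ with $m\le p$.
\end{lemma}

\begin{proof}
If $p\in\N$, let $R$ be a $p$-rectifiable Borel subset of $X$ of maximal measure. One exists because countable unions of rectifiable sets are rectifiable. If $p\notin\N$, let $R=\emptyset$. In both cases $\mu(X\setminus R)>0$.

For $C\in\N$, the set $X_C$ of points satisfying \eqref{eq:density} is closed. Almost every point has positive lower density and finite upper density, and so lies in some $X_C$. Hence some $X_C\setminus R$ contains a compact set $K$ of positive measure. A compact subset of $K$ that embeds into $\R^m$ is null if $m<p$. If $m=p$, it is rectifiable, and so it is null by the maximality of $R$.
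\end{proof}

We fix $K$ and $C$ from now on.

\section{Constructing the approximating functions}\label{s:approx}

In this section we prove Proposition \ref{p:approx}. We first find holes in a fixed direction.

\begin{lemma}\label{l:holes}
Let $E\subset K$ be compact with $\mu(E)>0$, and let $\iota:E\to\R^m$ be biLipschitz. There are a compact $F\subset E$ with $\mu(F)>0$ and a nonzero $v\in\R^m$ such that, for each $x\in F$,
\begin{equation}\label{eq:hole}
\dist(\iota(x)+tv,\iota(E))\ge t/4
\end{equation}
holds for arbitrarily small $t>0$.
\end{lemma}

\begin{proof}
Let $\Lambda\ge1$ be a biLipschitz constant for $\iota$, and let $V=\{1,\dots,N\}^m$. Suppose that for some $x\in E$ and $0<t\le1$, \eqref{eq:hole} fails for every $v\in V$. Choose $x_v\in E$ with $|\iota(x_v)-\iota(x)-tv|<t/4$. The $N^m$ balls $B(x_v,t/(4\Lambda))$ are disjoint and lie in $B(x,2\Lambda\sqrt m\,Nt)$. So \eqref{eq:density} gives
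\[
N^m\le C^2(8\Lambda^2\sqrt m\,N)^p.
\]
By Lemma \ref{l:K} we have $m>p$, and we fix $N$ so large that this inequality is false.

Since $V$ is finite, $E$ is then covered by the Borel sets
\[
E_v=\{x\in E:\text{\eqref{eq:hole} holds with $t=1/i$ for infinitely many }i\in\N\},\qquad v\in V.
\]
One of them contains a compact set $F$ of positive measure.
\end{proof}

Next we flatten a set in the direction of its holes. Write points of $\R^m$ as $(y,t)\in\R^{m-1}\times\R$, and let $\pi(y,t)=y$ and $e_m=(0,1)$. We allow $m=1$, in which case $\R^{m-1}$ is a point.

\begin{lemma}\label{l:flatten}
Let $P\subset\R^{m-1}\times[0,\infty)$ be compact and $c>0$. Suppose that each $x\in P$ satisfies $\dist(x+te_m,P)\ge2ct$ for arbitrarily small $t>0$, and put $M=2+1/c$. Then there are $M$-Lipschitz maps $T_\delta:P\to\R^m$, $\delta>0$, which converge uniformly to the identity as $\delta\to0$ and satisfy
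\begin{equation}\label{eq:flat}
|T_\delta(x)-T_\delta(x')|\le M|\pi(x)-\pi(x')|\qquad\text{whenever }|x-x'|<\delta.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of $c$-Lipschitz maps $\gamma:\R\to\R^{m-1}$, and write $\hat\gamma(s)=(\gamma(s),s)$. Let $U_\delta$ be the open $\delta$-neighborhood of $P$. We first show that
\begin{equation}\label{eq:width}
\omega(\delta):=\sup_{\gamma\in\Gamma}\cL(\hat\gamma^{-1}(U_\delta))\to0\qquad\text{as }\delta\to0.
\end{equation}
If not, there are $\epsilon>0$, $\delta_i\downarrow0$ and $\gamma_i\in\Gamma$ with $\cL(\hat\gamma_i^{-1}(U_{\delta_i}))\ge\epsilon$. Every $\hat\gamma_i$ meets the bounded set $U_{\delta_1}$, so after passing to a subsequence, $\gamma_i\to\gamma\in\Gamma$ locally uniformly. For each $\delta>0$, the bounded set $\hat\gamma^{-1}(U_\delta)$ contains $\hat\gamma_i^{-1}(U_{\delta_i})$ for large $i$. Letting $\delta\to0$ gives $\cL(\hat\gamma^{-1}(P))\ge\epsilon$. At a density point $s\in\hat\gamma^{-1}(P)$ we have $\dist(\hat\gamma(s+t),P)=o(t)$ as $t\downarrow0$, and hence
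\[
\dist(\hat\gamma(s)+te_m,P)\le ct+o(t).
\]
This contradicts the hypothesis and proves \eqref{eq:width}.

Now fix $\delta$. For $y\in\R^{m-1}$ and $t\ge0$, define
\[
h(y,t)=\inf\Big\{\cL\big([0,s]\setminus\hat\gamma^{-1}(U_\delta)\big)+c^{-1}|\gamma(s)-y|\ :\ \gamma\in\Gamma,\ s\ge t\Big\}.
\]
This function is $c^{-1}$-Lipschitz in $y$ and nondecreasing in $t$. Also $t-\omega(\delta)\le h(y,t)\le t$, where the upper bound comes from $\gamma\equiv y$ and $s=t$. We claim that
\begin{equation}\label{eq:vertical}
h(y,t')-h(y,t)\le\cL(\{\tau\in[t,t']:(y,\tau)\notin U_\delta\})\qquad\text{for }0\le t\le t'.
\end{equation}
Let $(\gamma,s)$ be a competitor for $h(y,t)$ and put $s'=s+c^{-1}|\gamma(s)-y|$, so that $s'\ge t$. Redefine $\gamma$ after time $s$ to move straight to $y$ at speed $c$, arriving at time $s'$, and then to stay there. The new curve, with the time $\max(s',t')$, is a competitor for $h(y,t')$ whose second term is zero. The interval $[s,s']$ adds at most $s'-s$ to the first term, and this equals the old second term. The times after $s'$ add at most the right side of \eqref{eq:vertical}. This proves the claim.

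Set $T_\delta(y,t)=(y,h(y,t))$. By \eqref{eq:vertical}, $h$ is $1$-Lipschitz in $t$, so $T_\delta$ is $M$-Lipschitz. It moves points by at most $\omega(\delta)$. Finally, let $(y,t),(y',t')\in P$ be at distance less than $\delta$. The segment from $(y,t)$ to $(y,t')$ lies in $U_\delta$, so $h(y,t)=h(y,t')$ by \eqref{eq:vertical}. Thus $|h(y,t)-h(y',t')|\le c^{-1}|y-y'|$, which gives \eqref{eq:flat}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:approx}]
We will take $F\subset K$, so \eqref{eq:density} holds. If no compact subset of $K$ of positive measure has a biLipschitz embedding into a Euclidean space, let $F=K$ and let $\cG$ consist of all $1$-Lipschitz functions on $F$. Then (i) and (ii) are immediate.

Otherwise, let $m$ be the least integer for which there is a biLipschitz map $\iota:E\to\R^m$ on some compact $E\subset K$ of positive measure. Take $F$ and $v$ from Lemma \ref{l:holes}. Compose $\iota$ with an invertible linear map sending $v$ to $e_m$, and then with a translation, so that $P=\iota(F)$ satisfies the hypotheses of Lemma \ref{l:flatten} for some $c>0$. Let $\Lambda\ge1$ be a biLipschitz constant for the new $\iota$, and define
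\[
\cG=\{\psi\circ T_\delta\circ\iota|_F\ :\ \delta>0,\ \psi:\R^m\to\R\text{ is $\Lambda$-Lipschitz}\}.
\]
These functions are $L$-Lipschitz with $L=\Lambda^2M$.

If $u:F\to\R$ is $1$-Lipschitz, extend $u\circ\iota^{-1}$ from $P$ to a $\Lambda$-Lipschitz function $\psi$ on $\R^m$. Then $\psi\circ T_\delta\circ\iota\to u$ uniformly on $F$, which proves (i).

Suppose that $g=(\psi_i\circ T_{\delta_i}\circ\iota|_F)_{i=1}^n$ has a biLipschitz piece $A$. We may take $A$ compact with $\diam\iota(A)<\min_i\delta_i$. By \eqref{eq:flat},
\[
\|g(x)-g(x')\|\le\Lambda M\,|\pi(\iota(x))-\pi(\iota(x'))|\qquad\text{for }x,x'\in A.
\]
So $\pi\circ\iota:A\to\R^{m-1}$ is biLipschitz, contrary to the choice of $m$. This proves (ii).
\end{proof}

\section{Constructing shortcuts and coordinates}\label{s:construction}

Fix $F$, $L$ and $\cG$ as in Proposition \ref{p:approx}. A \emph{shortcut} is a pair $\sigma=(a_\sigma,b_\sigma)$ of distinct points of $F$. We write
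\[
|\sigma|=\rho(a_\sigma,b_\sigma),\qquad B_\sigma=B(a_\sigma,2|\sigma|),\qquad 3B_\sigma=B(a_\sigma,6|\sigma|).
\]
A family of shortcuts is \emph{separated} if it is finite and its balls $B_\sigma$ are pairwise disjoint.

\begin{lemma}\label{l:shortcuts}
Let $g:F\to\R^n$ be a Lipschitz map with no biLipschitz piece, and let $\epsilon>0$. There is a separated family $\cS$ such that $\mu(F\setminus\bigcup_{\sigma\in\cS}3B_\sigma)<\epsilon$ and every $\sigma\in\cS$ satisfies
\begin{equation}\label{eq:collapse}
|\sigma|<\epsilon\qquad\text{and}\qquad\|g(a_\sigma)-g(b_\sigma)\|<\epsilon|\sigma|.
\end{equation}
\end{lemma}

\begin{proof}
Let $W$ be the set of all points $a_\sigma$, where $\sigma$ ranges over the shortcuts satisfying \eqref{eq:collapse}. It is relatively open in $F$. The map $g$ is biLipschitz on each subset of $F\setminus W$ of diameter less than $\epsilon$, so $\mu(F\setminus W)=0$. Choose a compact $W'\subset W$ with $\mu(F\setminus W')<\epsilon$. Cover $W'$ by finitely many balls $B_\sigma$ with $\sigma$ satisfying \eqref{eq:collapse}, and pass to a disjoint subfamily whose triples cover $W'$.
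\end{proof}

The next lemma gives bump functions that do not distinguish the two ends of any shortcut in a separated family. The price is one extra ball in the support.

\begin{lemma}\label{l:bump}
Let $\cS$ be a separated family, $z\in F$ and $r>0$. There are a $1$-Lipschitz function $u:F\to[0,r]$ and a point $w\in F$ such that
\begin{enumerate}[(a)]
\item $u(a_\sigma)=u(b_\sigma)$ for all $\sigma\in\cS$;
\item $u\ge r/4$ on $F\cap B(z,r/2)$;
\item $u=0$ outside $B(z,3r)\cup B(w,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with $\phi=(r-\rho(\cdot,z))_+$ and raise it at the lower end of each shortcut. For $\sigma\in\cS$, let $w_\sigma$ minimize $\phi$ on $\{a_\sigma,b_\sigma\}$, and put
\[
\Delta_\sigma=|\phi(a_\sigma)-\phi(b_\sigma)|\le\min(|\sigma|,r),\qquad
\phi_\sigma=(\Delta_\sigma-\rho(\cdot,w_\sigma))_+.
\]
Define $u=\frac12(\phi+\max_{\sigma\in\cS}\phi_\sigma)$, where an empty maximum is zero. Then $u$ is $1$-Lipschitz, takes values in $[0,r]$, and satisfies (b).

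The function $\phi_\sigma$ equals $\Delta_\sigma$ at $w_\sigma$ and vanishes at the other end of $\sigma$. It also vanishes outside $B_\sigma$, and hence at both ends of every other shortcut in $\cS$. This gives (a).

For (c), consider a $\sigma$ with $\Delta_\sigma>0$. One of its ends lies in $B(z,r)$. If $|\sigma|\le r$, then $\phi_\sigma$ vanishes outside $B(z,3r)$. If $|\sigma|>r$, then $z\in B_\sigma$, so there is at most one $\sigma$ of this second kind. Take $w=w_\sigma$ if there is one, and $w=z$ otherwise.
\end{proof}

We now define $f$. Let $r_j=2^{-j}$. We choose inductively integers $0=n_1<n_2<\cdots$, separated families $\cS_1,\cS_2,\dots$, and for each $j\ge0$ finitely many functions $f_{j,z}\in\cG$. At the start of step $k\ge1$, we have $n_k$ and the functions $f_{j,z}$ with $j<n_k$. Let $g_k$ be the map with these coordinates. It has no biLipschitz piece, by Proposition \ref{p:approx}(ii). (For $k=1$ take $g_1=0$, which has no piece because points are null.) Step $k$ has three parts.
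\begin{enumerate}[(1)]
\item Let $\cS_k$ be given by Lemma \ref{l:shortcuts} with $g=g_k$ and $\epsilon=1/k$.
\item Choose $n_{k+1}>n_k$ so that
\begin{equation}\label{eq:scale}
r_{n_{k+1}}\le|\sigma|/k\qquad\text{for all }\sigma\in\cS_k.
\end{equation}
\item For each $j$ with $n_k\le j<n_{k+1}$, choose a finite $Z_j\subset F$ such that the balls $B(z,r_j/2)$, $z\in Z_j$, cover $F$. For $z\in Z_j$, let $u_{j,z}$ be given by Lemma \ref{l:bump} applied to $\cS_k$, $z$ and $r_j$. By Proposition \ref{p:approx}(i), choose $f_{j,z}\in\cG$ with
\begin{equation}\label{eq:error}
\sup_F|f_{j,z}-u_{j,z}|\le r_{n_{k+1}}/16\le r_j/32.
\end{equation}
\end{enumerate}
The functions $f_{j,z}$ are uniformly bounded and $L$-Lipschitz, so they define an $L$-Lipschitz map
\[
f=(f_{j,z})_{j\ge0,\ z\in Z_j}:F\to\ell_\infty.
\]

\section{Proof of Theorem \ref{th:main}}\label{s:proof}

The two lemmas below show that $f$ has the required properties.

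\begin{lemma}\label{l:positive}
$\cH^p(f(F))>0$.
\end{lemma}

\begin{proof}
Let $D\subset f(F)$ be nonempty with $\diam D\le r_j/8$ for some $j\ge0$. Pick $x\in f^{-1}(D)$ and $z\in Z_j$ with $x\in B(z,r_j/2)$. For every $y\in f^{-1}(D)$, \eqref{eq:error} and Lemma \ref{l:bump}(b) give
\[
u_{j,z}(y)\ge u_{j,z}(x)-\|f(x)-f(y)\|-\frac{r_j}{16}\ge\frac{r_j}4-\frac{r_j}8-\frac{r_j}{16}>0.
\]
So, with the point $w\in F$ from Lemma \ref{l:bump}(c),
\begin{equation}\label{eq:regular}
f^{-1}(D)\subset B(z,3r_j)\cup B(w,r_j).
\end{equation}
By \eqref{eq:density}, $\mu(f^{-1}(D))\le2C(3r_j)^p$. Taking $j$ as large as possible, or letting $j\to\infty$ if $D$ is a point, we obtain
\[
\mu(f^{-1}(D))\le2C(48\diam D)^p\qquad\text{whenever }\diam D\le1/8.
\]
Summing over a countable cover of $f(F)$ by such sets gives $0<\mu(F)\le2C\,48^p\,\cH^p(f(F))$.
\end{proof}

\begin{lemma}\label{l:not-bilip}
The map $f$ has no biLipschitz piece.
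\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{eq:short}
\|f(a_\sigma)-f(b_\sigma)\|\le2|\sigma|/k\qquad\text{for all }\sigma\in\cS_k.
\end{equation}
Consider a coordinate $f_{j,z}$. If $j<n_k$, it is a coordinate of $g_k$, and \eqref{eq:collapse} applies. If $n_k\le j<n_{k+1}$, its values at $a_\sigma$ and $b_\sigma$ differ by at most $r_{n_{k+1}}/8$, by Lemma \ref{l:bump}(a) and \eqref{eq:error}. If $j\ge n_{k+1}$, any two of its values differ by at most $2r_j\le2r_{n_{k+1}}$. Together with \eqref{eq:scale}, this proves \eqref{eq:short}.

Now let $A\subset F$ be compact and nonempty, and suppose that $\|f(x)-f(y)\|\ge\lambda\rho(x,y)$ on $A$ for some $0<\lambda\le1$. We must show that $\mu(A)=0$. Put $\eta=\lambda/(8L)\le1/8$, and let $k>8/\lambda$ and $\sigma\in\cS_k$. If $A$ contained points $x\in B(a_\sigma,\eta|\sigma|)$ and $y\in B(b_\sigma,\eta|\sigma|)$, then \eqref{eq:short} would give
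\[
\frac\lambda2|\sigma|\le\lambda\rho(x,y)\le\|f(x)-f(y)\|\le\Big(\frac2k+2L\eta\Big)|\sigma|<\frac\lambda2|\sigma|.
\]
So one of these two balls, which we call $H_\sigma$, misses $A$.

The balls $H_\sigma$, $\sigma\in\cS_k$, are disjoint because $H_\sigma\subset B_\sigma$. By \eqref{eq:density}, $\mu(3B_\sigma)\le C^2(6/\eta)^p\mu(H_\sigma)$. If $3B_\sigma$ meets $A$, then, since $|\sigma|<1/k$, the ball $H_\sigma$ lies in
\[
A_k=\{x\in X:0<\dist(x,A)<8/k\}.
\]
The balls $3B_\sigma$ cover $F$ up to a set of measure less than $1/k$, so
\[
\mu(A)\le\frac1k+\sum_{\substack{\sigma\in\cS_k\\ 3B_\sigma\cap A\ne\emptyset}}\mu(3B_\sigma)\le\frac1k+C^2(6/\eta)^p\mu(A_k).
\]
The sets $A_k$ decrease to the empty set and $\mu$ is finite. Letting $k\to\infty$ gives $\mu(A)=0$.
\end{proof}

This completes the proof of Theorem \ref{th:main}.

\begin{remark}\label{r:regular}
By \eqref{eq:regular}, the preimage of a small ball is covered by two balls of comparable radius, so $f$ is regular in the sense of David and Semmes \cite{DS00}. It is also injective. Indeed, in the proof of Lemma \ref{l:bump}, either $w=z$ or both points lie in one ball $B_\sigma$. So \eqref{eq:regular} with $j=n_k$ shows that each fiber of $f$ has diameter at most $6r_{n_k}+4/k$, for every $k$. Thus $d(x,y)=L^{-1}\|f(x)-f(y)\|$ is a metric on $F$ with $d\le\rho$, and $f$ may be replaced by the identity map $(F,\rho)\to(F,d)$, as in \cite{LS25}.
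\end{remark}

\end{document}
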